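\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{upgreek}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\WR}{{\W\times\R}}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
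\newcommand{\mc}{\mathfrak{c}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\muk}{\mathfrak{u}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ws}{\w{\cdot}s}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\bwt}{\bar\w{\cdot}t}
\newcommand{\Wa}{\W^{\upalpha}}
\newcommand{\Wo}{\W^{\upomega}}

\begin{document}
\title[A short proof of the classification of d-concave bifurcations]
{A short proof of the classification of loss-of-hyperbolicity and jump
bifurcations in scalar d-concave ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Due\~{n}as, N\'{u}\~{n}ez and Obaya have classified the bifurcation diagrams
and located the jump bifurcation points of coercive d-concave families
$x'=\mh(\wt,x)+\lb$ over a transitive flow. A short self-contained proof of
their theorems is given. It rests on an identity for three solutions with
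different parameters. The identity shows that, if the bounds of the global
attractor are uniformly separated for one parameter, then the upper bound is
hyperbolic for all larger parameters, and the lower bound for all smaller ones.
The previous theory of d-concave equations is not used, and the hypotheses of
strict d-concavity and of existence of a second derivative are removed.
\end{abstract}
\maketitle

\section{Introduction}
The equilibria of $x'=-x^3+x+\lb$ lie on an S-shaped curve, and a stable state
jumps when $\lb$ crosses one of its folds. It is natural to ask how much of this
picture remains for $x'=f(t,x)+\lb$ when $f$ is coercive and {\em d-concave\/}
in $x$, that is, when $f_x$ is concave. Passing to the hull of $f$ leads to a
family
\begin{equation}\label{eq:fam}
 x'=\mh(\wt,x)+\lb\,,\qquad\w\in\W\,,
\end{equation}
over a transitive flow on a compact metric space $\W$. The role of the
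hyperbolic equilibria is then taken by the hyperbolic copies of the base.

The global attractor of \eqref{eq:fam} lies between two maps
$\ml_\lb\le\muk_\lb$ on $\W$. Let $(\lb_u^*,\infty)$ and $(-\infty,\lb_l^*)$ be
the largest open halflines on which $\muk_\lb$ and $\ml_\lb$, respectively,
define hyperbolic copies of $\W$. The main result of Due\~{n}as, N\'{u}\~{n}ez
and Obaya in \cite{dno} classifies the dynamics according to the order of
$\lb_u^*$ and $\lb_l^*$ \cite[Theorems 4.7 and 4.8]{dno} and locates the jump
bifurcation points in each case \cite[Theorems 4.13 and 4.14]{dno}. Their proof
builds on the theorem on three ordered compact invariant sets of \cite{dno4} and
on the double saddle-node diagram of \cite{dno5}. It adds constructions with
semiequilibria and an analysis over the minimal subsets of $\W$.

This paper proves those four theorems in full without these tools. The main step
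is the implication
\begin{equation}\label{eq:key}
 \inf_{\w\in\W}\big(\muk_\mu(\w)-\ml_\mu(\w)\big)>0
 \quad\Longrightarrow\quad \lb_u^*\le\mu\le\lb_l^*\,.
\end{equation}
To get it, we compare a solution $x$ for a parameter $\lb>\mu$ with two
solutions $a<b$ for $\mu$ lying below it, and differentiate
$\log\big((x-a)(x-b)/(b-a)\big)$. Rolle's theorem gives a weak inequality, and
the difference $\lb-\mu$ makes it strict. This is why no strict d-concavity is
needed. The same computation produces the repulsive copy of an S-shaped diagram.
The rest follows from a property of the gap $\muk_\lb-\ml_\lb$: if one of the two
bounds is hyperbolic, then along each orbit the gap either stays above a fixed
constant or tends to $0$. Apart from basic facts on ODEs, only Baire's theorem
and the ergodic decomposition are taken for granted.

The ingredients have a long history. Differentiating logarithms of differences
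of solutions is the classical way to count periodic solutions of Abel equations
\cite{pliss,lins}; see \cite{gall} for equations whose third derivative has a
sign, and \cite{wone} for recent identities of this kind. Cubic-like
nonlinearities with an additive parameter are studied in \cite{tineo}, and the
discrete analogue, a negative Schwarzian derivative, in \cite{jager}. The
closest precedents are in \cite{dno1,dno4}, where divided differences determine
the signs of the Lyapunov exponents of ordered equilibria. In particular,
\cite[Proposition 5.9]{dno1} already compares exponents for different
parameters. The first four lemmas below are versions of known results (see
\cite{cano,dno4,dno,schreiber,stst}), and we include their short proofs. The
contribution of this paper is the direct proof of \eqref{eq:key} and the
reduction of the classification to it. The examples of
\cite[Sections 5 and 6]{dno} are not discussed.

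Section \ref{sec:2} contains the facts which do not depend on d-concavity.
Section \ref{sec:3} proves \eqref{eq:key} and characterizes the S-shaped
diagrams. Section \ref{sec:4} deduces the classification and the results on jump
bifurcations.

\section{Preliminaries and some basic results}\label{sec:2}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact connected metric space
$\W$. The closure of the orbit of $\w$, its $\upalpha$-limit set and its
$\upomega$-limit set are denoted by $\W_\w$, $\Wa_\w$ and $\Wo_\w$. They are
compact, connected and invariant. We assume throughout that
\begin{enumerate}[leftmargin=30pt,label=\textbf{h\arabic*}]
\item\label{h1} $\mh$ and $\mh_x$ are continuous on $\WR$,
\item\label{h2} $\lim_{x\to\pm\infty}(\pm\mh(\w,x))=-\infty$ uniformly on $\W$.
\end{enumerate}
Let $v_\lb(t,\w,x)$ be the solution of \eqref{eq:fam} with value $x$ at $t=0$,
and let $\tau_\lb(t,\w,x):=(\wt,v_\lb(t,\w,x))$ be the local skewproduct flow.
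A {\em bounded solution\/} is one which is defined and bounded on $\R$. The space
$C(\W,\R)$ carries the uniform norm.

\subsection{Hyperbolic copies of the base}
A {\em $\tau_\lb$-copy of $\W$\/} is the graph $\{\mc\}$ of a map
$\mc\in C(\W,\R)$, provided that this graph is $\tau_\lb$-invariant. Since $\W$
is compact and connected, disjoint copies are ordered and uniformly separated.
A copy is {\em hyperbolic attractive\/} if there are $k\ge1$, $\gamma>0$ and a
{\em radius of stability\/} $\rho>0$ such that
\begin{equation}\label{eq:hyp}
 |v_\lb(t,\w,x)-\mc(\wt)|\le k\,e^{-\gamma|t|}\,|x-\mc(\w)|
 \quad\text{whenever }|x-\mc(\w)|<\rho
\end{equation}
for all $\w\in\W$ and $t\ge0$. It is {\em hyperbolic repulsive\/} if this holds
for $t\le0$ instead.

We call a compact $\tau_\lb$-invariant set $\mK$ {\em contracting\/} if there are
$C,\gamma>0$ with
\[
 \log\frac{\partial v_\lb}{\partial x}(t,\w,x)
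 =\int_0^t\mh_x(\tau_\lb(s,\w,x))\,ds\le C-\gamma\,t
 \quad\text{for $(\w,x)\in\mK$ and $t\ge0$}\,,
\]
and {\em expanding\/} if the integral of $-\mh_x$ has such a bound. Letting
$x\to\mc(\w)$ in \eqref{eq:hyp} shows that an attractive hyperbolic copy is
contracting. The next two lemmas use only \ref{h1}. So, by reversing time, they
also hold with ``expanding'' and ``repulsive'' in place of ``contracting'' and
``attractive''.

\begin{lema}\label{lem:pers}
Let $\{\mc\}$ be a contracting $\tau_\mu$-copy of $\W$. There are
$r,\rho,\delta>0$ such that, if $|\lb-\mu|<\delta$, the union of the
$\tau_\lb$-orbits contained in $\mN:=\{(\w,x)\,|\;|x-\mc(\w)|\le r\}$ is an
attractive hyperbolic copy $\{\mc_\lb\}$ with radius of stability $\rho$. In
addition, $\mc_\mu=\mc$ and $\lb\mapsto\mc_\lb$ is continuous.
\end{lema}
\begin{proof}
Take $k\ge1$ and $\gamma>0$ with
$\exp\int_0^t\mh_x(\ws,\mc(\ws))\,ds\le k\,e^{-2\gamma t}$ for $t\ge0$, and $r$
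with $\mh_x(\w,x)\le\mh_x(\w,\mc(\w))+\gamma$ on $\mN$. Let $x_1,x_2$ be
solutions for the same $\w$ and for parameters $\lb_1,\lb_2$, whose orbits stay in
$\mN$ during $[s,t]$. The mean value theorem and variation of constants give
\begin{equation}\label{eq:voc}
 |x_1(t)-x_2(t)|\le k\,e^{-\gamma(t-s)}|x_1(s)-x_2(s)|
 +(k/\gamma)\,|\lb_1-\lb_2|\,.
\end{equation}
Put $\rho:=r/(4k)$ and $\delta:=\gamma\rho/k$, and let $|\lb-\mu|<\delta$. By
\eqref{eq:voc}, a solution for $\lb$ which starts within $2\rho$ of $\mc$ stays
within $3r/4$ of $\mc$ while it is in $\mN$. So it never leaves $\mN$. Starting
on $\{\mc\}$ at time $-n$ and taking a convergent subsequence, we find an entire
orbit in $\mN$ through a point $(\w,\mc_\lb(\w))$. Letting $s\to-\infty$ in
\eqref{eq:voc} shows that this point is unique, and that
$|\mc_{\lb_1}-\mc_{\lb_2}|\le(k/\gamma)|\lb_1-\lb_2|$. The graph of $\mc_\lb$ is
compact, so $\mc_\lb$ is continuous. Finally, $|\mc_\lb-\mc|<\rho$, so
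\eqref{eq:voc} applies to the solutions starting within $\rho$ of $\mc_\lb$ and
yields \eqref{eq:hyp}.
\end{proof}

\begin{lema}\label{lem:copy}
A contracting set $\mK$ whose fibers $\mK_\w:=\{x\,|\;(\w,x)\in\mK\}$ are all
nonempty intervals is an attractive hyperbolic copy of $\W$.
\end{lema}
\begin{proof}
For each $t\ge0$, $\mK_\w$ is the image of the interval $\mK_{\w{\cdot}(-t)}$ by
a map with derivative at most $e^{C-\gamma t}$. Hence it is a point. So $\mK$ is
a compact graph, and therefore a copy of $\W$. Lemma \ref{lem:pers} shows that it
is hyperbolic attractive.
\end{proof}

We say that a Borel set $\W_0\subseteq\W$ has {\em complete measure\/} if
$m(\W_0)=1$ for every ergodic measure $m$. By the ergodic decomposition, the same
is then true for every invariant probability measure.

\begin{lema}\label{lem:avg}
Let $(t,p)\mapsto p{\cdot}t$ be a continuous flow on a compact metric space $\mT$,
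and let $\pi\colon\mT\to\W$ be continuous with $\pi(p{\cdot}t)=\pi(p){\cdot}t$.
If $\W_0$ has complete measure and $\varphi\in C(\mT,\R)$ is strictly negative on
$\pi^{-1}(\W_0)$, then there are $C,\gamma>0$ with
$\int_0^t\varphi(p{\cdot}s)\,ds\le C-\gamma\,t$ for all $p\in\mT$ and $t\ge0$.
\end{lema}
\begin{proof}
Otherwise $\int_0^{t_n}\varphi(p_n{\cdot}s)\,ds>n-t_n/n$ for some $p_n$ and
$t_n$, and necessarily $t_n\to\infty$. A weak$^*$ limit point of the time
averages along these orbit segments is an invariant probability measure $m$ with
$\int\varphi\,dm\ge0$. But its projection is invariant, so
$m(\pi^{-1}(\W_0))=1$ and $\int\varphi\,dm<0$.
\end{proof}

\subsection{The bounds of the global attractor}\label{subsec:22}
If the region between two bounded continuous curves is positively (or
negatively) invariant for an equation, then it contains a bounded solution. It
suffices to start in the region at time $-n$ (or $n$) and take a limit.

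By \ref{h2}, for $\lb$ in a bounded set there is $R$ such that
$\mh+\lb\le-1$ for $x\ge R$ and $\mh+\lb\ge1$ for $x\le-R$. So, every solution
enters $[-R,R]$ and remains there, and the bounded ones never leave this
interval. Consequently, the set of the triples $(\lb,\w,x)$ which give bounded
solutions is closed, and its section at $\lb$ is the global attractor
\[
 \mA_\lb=\{(\w,x)\,|\;\ml_\lb(\w)\le x\le\muk_\lb(\w)\}\,.
\]
The graphs of $\ml_\lb$ and $\muk_\lb$ are invariant. The maps $\muk_\lb(\w)$
and $-\ml_\lb(\w)$ are upper semicontinuous jointly in $(\lb,\w)$, and so is the
{\em gap\/}
\[
 \md_\lb(\w):=\muk_\lb(\w)-\ml_\lb(\w)\ge0\,.
\]
If $\mu\le\lb$, the region between $\muk_\mu(\wt)$ and $R$ is positively
invariant for the equation with parameter $\lb$, and hence
$\muk_\mu\le\muk_\lb$. Similarly, $\ml_\mu\le\ml_\lb$. With the semicontinuity,
this makes $\muk_\lb(\w)$ right-continuous and $\ml_\lb(\w)$ left-continuous in
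$\lb$.

Changing $(x,\lb)$ to $(-x,-\lb)$ replaces $\mh$ with $-\mh(\w,-x)$ and exchanges
the two bounds. It preserves all the hypotheses of this paper, so we will prove
only one of each pair of symmetric assertions. We define
\[
\begin{split}
 \mU&:=\{\lb\in\R\,|\;\text{the graph of $\muk_\lb$ is a hyperbolic
 $\tau_\lb$-copy of $\W$}\}\,,\\
 \mL&:=\{\lb\in\R\,|\;\text{the graph of $\ml_\lb$ is a hyperbolic
 $\tau_\lb$-copy of $\W$}\}\,,\\
 \mB&:=\{\lb\in\R\,|\;\inf\nolimits_\W\md_\lb>0\}\,.
\end{split}
\]

\begin{lema}\label{lem:open}
The set $\mU$ is open and $\mU\to C(\W,\R),\,\lb\mapsto\muk_\lb$ is continuous.
The copies $\{\muk_\lb\}$ are attractive, with a common radius of stability near
each point of $\mU$. The same holds for $\mL$ and $\ml_\lb$.
\end{lema}
\begin{proof}
Let $\mu\in\mU$. The copy $\{\muk_\mu\}$ is not repulsive, since otherwise the
solutions starting slightly above it would be bounded. So Lemma \ref{lem:pers}
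applies to $\mc=\muk_\mu$. For $\lb$ close to $\mu$ we have
$\mc_\lb\le\muk_\lb<\mc+r$, where the second inequality follows from the joint
upper semicontinuity and the compactness of $\W$. Hence the graph of $\muk_\lb$
lies in $\mN$, and $\muk_\lb=\mc_\lb$.
\end{proof}

\begin{lema}\label{lem:gap}
Let $\lb\in\mU$ (or $\lb\in\mL$), let $\rho$ be a radius of stability of
$\{\muk_\lb\}$ (or of $\{\ml_\lb\}$), and let $\w\in\W$.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] Either $\md_\lb\ge\rho$ on $\W_\w$ or
$\lim_{t\to\infty}\md_\lb(\wt)=0$.
\item[\rm(ii)] If $\md_\lb(\w)>0$, then
$\liminf_{t\to-\infty}\md_\lb(\wt)\ge\rho$. Hence $\md_\lb\ge\rho$ on $\Wa_\w$
and $\inf_{t\le0}\md_\lb(\wt)>0$.
\end{itemize}
\end{lema}
\begin{proof}
If $\md_\lb(\ws)<\rho$, then \eqref{eq:hyp} gives
$\md_\lb(\wt)\le k\rho\,e^{-\gamma(t-s)}$ for $t\ge s$. One such $s$ forces
$\md_\lb(\wt)\to0$, and a sequence of them tending to $-\infty$ forces
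$\md_\lb(\w)=0$. It remains to note that $\{\md_\lb\ge\rho\}$ is closed, and that
$\md_\lb$ vanishes either everywhere or nowhere on an orbit.
\end{proof}

\section{D-concave framework and separation of the bounds}\label{sec:3}
From now on we also assume that there are a set $\W_0\subseteq\W$ of complete
measure and a constant $R_0$ such that
\begin{enumerate}[leftmargin=30pt,label=\textbf{h\arabic*},start=3]
\item\label{h3} $x\mapsto\mh_x(\w,x)$ is concave for all $\w\in\W_0$,
\item\label{h4} $\mh_x(\w,x)<0$ for all $\w\in\W_0$ and $|x|\ge R_0$.
\end{enumerate}
Conditions \ref{h1}--\ref{h4} follow from conditions {\bf d1}, {\bf d2}, {\bf d3}
and {\bf d5} of \cite{dno}. The strict d-concavity condition {\bf d4} of that
paper is not assumed.

\begin{prop}\label{prop:large}
If $|\lb|$ is large enough, then $\mA_\lb$ is an attractive hyperbolic copy of
$\W$.
\end{prop}
\begin{proof}
By \ref{h2}, $\mh+\lb\ge1$ on $\W\times(-\infty,R_0]$ for large $\lb$, and then
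$\mA_\lb\subset\W\times(R_0,\infty)$. By \ref{h4} and Lemma \ref{lem:avg},
$\mA_\lb$ is contracting, and Lemma \ref{lem:copy} applies.
\end{proof}

So, we can define
\[
 \lb_u^*:=\inf\{\lb\,|\;(\lb,\infty)\subseteq\mU\}<\infty\,,\qquad
 \lb_l^*:=\sup\{\lb\,|\;(-\infty,\lb)\subseteq\mL\}>-\infty\,.
\]
Since $\mU$ and $\mL$ are open, $\lb_u^*\notin\mU$ and $\lb_l^*\notin\mL$.

The restriction of \eqref{eq:fam} to a compact connected invariant subset of $\W$
satisfies \ref{h1}--\ref{h4}, and the bounds of its attractor are the
restrictions of $\ml_\lb$ and $\muk_\lb$. Hence restricting can only enlarge
$\mU$, $\mL$ and $\mB$. In particular, the values $\lb_u(\w)$ and $\lb_l(\w)$
which correspond to $\W_\w$ satisfy
\begin{equation}\label{eq:restr}
 \lb_u(\w)\le\lb_u^*\qquad\text{and}\qquad\lb_l^*\le\lb_l(\w)\,,
\end{equation}
with equalities if the orbit of $\w$ is dense.

A {\em loss-of-hyperbolicity bifurcation point\/} is an endpoint of an interval
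carrying a continuous branch of hyperbolic copies of $\W$ which cannot be
extended through that point. If $\lb_u^*$ is finite, it is such a point. Indeed,
by right-continuity, an extension of the branch $\lb\mapsto\muk_\lb$ from
$(\lb_u^*,\infty)$ would take the value $\muk_{\lb_u^*}$ at $\lb_u^*\notin\mU$.
The same applies to $\lb_l^*$.

The next lemma contains all that we need from d-concavity. We write
$\mh[y,z]:=(\mh(\w,y)-\mh(\w,z))/(y-z)$ and, for $a<b$ and $x\notin\{a,b\}$,
\[
 D(\w,a,b,x):=\mh_x(\w,x)-\mh[x,a]-\mh[x,b]+\mh[a,b]\,.
\]

\begin{lema}\label{lem:id}
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] Let $\w\in\W_0$. Then $D\le0$ if $x>b$, and $D\ge0$ if $a<x<b$.
\item[\rm(ii)] Let $a(t)<b(t)$ and $x(t)\notin\{a(t),b(t)\}$ solve
\eqref{eq:fam} for the same $\w$ and for the parameters $\nu$, $\mu$ and $\lb$,
respectively. Then
\begin{equation}\label{eq:id}
 \mh_x(\wt,x)=\frac{d}{dt}\log\frac{|x-a|\,|x-b|}{b-a}+D(\wt,a,b,x)-S\,,
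\end{equation}
where
\[
 S:=\frac{\lb-\nu}{x-a}+\frac{\lb-\mu}{x-b}+\frac{\nu-\mu}{b-a}\,.
\]
\end{itemize}
\end{lema}
\begin{proof}
(i) The expression $D$ is linear in $\mh(\w,\cdot)$ and vanishes on the
polynomials of degree at most $2$. Subtracting one of them preserves the
concavity of the derivative. So we can assume that $\mh(\w,\cdot)$ vanishes at
$a$, $b$ and $x$, and then $D=\mh_x(\w,x)$. By Rolle's theorem,
$\mh_x(\w,\cdot)$ has a zero in each of the two open intervals between these
three points. A concave function is nonnegative between two of its zeros and
nonpositive outside them.

(ii) We have $(\log|x-a|)'=\mh[x,a]+(\lb-\nu)/(x-a)$. Add the analogous equality
for $x-b$ and subtract the one for $b-a$.
\end{proof}

\begin{teor}\label{th:key}
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] If $\mu\in\mB$, then $\lb_u^*\le\mu\le\lb_l^*$.
\item[\rm(ii)] If $\lb\in\mU\cap\mL\cap\mB$, then there is a repulsive hyperbolic
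$\tau_\lb$-copy $\{\mm_\lb\}$ of $\W$ with $\ml_\lb<\mm_\lb<\muk_\lb$.
\end{itemize}
\end{teor}
\begin{proof}
(i) We fix $\lb>\mu$ and prove that $\lb\in\mU$. Put $\delta:=\inf_\W\md_\mu>0$.
Let $\mT$ be the set of the points $(\w,a,b,x)$ with $(\w,a),(\w,b)\in\mA_\mu$,
$(\w,x)\in\mA_\lb$, and
\[
 v_\mu(t,\w,a)+\delta\le v_\mu(t,\w,b)\le v_\lb(t,\w,x)
 \quad\text{for all $t\in\R$}\,.
\]
This set is compact and invariant for the flow given by the three solutions. It
contains $(\w,\ml_\mu(\w),\muk_\mu(\w),\muk_\lb(\w))$ for every $\w$. In
addition, $b<x$ on $\mT$: at a contact, $(x-b)'=\lb-\mu\neq0$, and the two
solutions would cross. So, taking $\nu=\mu$, the logarithm in \eqref{eq:id} and
the maps $D$ and $S$ are continuous on $\mT$, and
\[
 S=(\lb-\mu)\left(\frac1{x-a}+\frac1{x-b}\right)>0\,.
\]
By Lemma \ref{lem:id}(i), $D-S<0$ over $\W_0$. We apply Lemma \ref{lem:avg} to
$D-S$ and integrate \eqref{eq:id}, whose logarithm is bounded. This shows that
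the compact $\tau_\lb$-invariant set
\[
 \mK:=\{(\w,x)\,|\;(\w,a,b,x)\in\mT\text{ for some }a,b\}
\]
is contracting. Each fiber $\mK_\w$ is nonempty, and it contains
$[x,\muk_\lb(\w)]$ whenever it contains $x$. By Lemma \ref{lem:copy}, $\mK$ is a
hyperbolic copy of $\W$, and it must be $\{\muk_\lb\}$. Hence $\lb_u^*\le\mu$.
The other inequality is symmetric.

(ii) Lemma \ref{lem:open} provides $\ep>0$ such that $\ma:=\ml_{\lb+\ep}$ and
$\mb:=\muk_{\lb-\ep}$ are continuous and $\ml_\lb\le\ma<\mb\le\muk_\lb$. A
solution $x$ for $\lb$ satisfies $(x-\ma)'=-\ep$ when it meets $\ma$, and
$(x-\mb)'=\ep$ when it meets $\mb$. So the strip $\ma\le x\le\mb$ is negatively
invariant. Therefore the union $\mK$ of the $\tau_\lb$-orbits contained in it is
compact, has nonempty intervals as fibers, and does not meet $\{\ma\}$ or
$\{\mb\}$. With $\nu=\lb+\ep$ and $\mu=\lb-\ep$, we have on $\mK$
\[
 S=\ep\left(\frac2{\mb-\ma}-\frac1{x-\ma}-\frac1{\mb-x}\right)<0\,,
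\]
and $D\ge0$ over $\W_0$. Lemma \ref{lem:avg} for $S-D$ and \eqref{eq:id} show
that $\mK$ is expanding. By Lemma \ref{lem:copy}, it is a repulsive hyperbolic
copy of $\W$.
\end{proof}

\subsection{S-shaped diagrams}
Let $\mI:=\{\lb\,|\;\lb_u^*<\lb<\lb_l^*\}\subseteq\mU\cap\mL$.

\begin{prop}\label{prop:Z}
Assume that $\mI$ is nonempty. The closed invariant set
$\mZ:=\{\w\,|\;\md_\lb(\w)=0\}$ is the same for all $\lb\in\mI$. If $\mZ=\W$,
then $\mI=\R$. Otherwise, $\mI$ is bounded.
\end{prop}
\begin{proof}
Fix $\w$. By Lemma \ref{lem:open}, $\lb\mapsto\sup_{t\in\R}\md_\lb(\wt)$ is
continuous on $\mI$. By Lemmas \ref{lem:open} and \ref{lem:gap}(ii), near each
point of $\mI$ this map omits an interval $(0,\rho)$. So it vanishes either
everywhere or nowhere on $\mI$.

If $\mI$ is unbounded, then $\mZ=\W$ by Proposition \ref{prop:large}. Now assume
that $\mZ=\W$ and that $\lb_u^*$ is finite. Then $\lb_u^*\in\mL$, and letting
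$\lb\downarrow\lb_u^*$ in $\muk_\lb=\ml_\lb$ gives
$\muk_{\lb_u^*}=\ml_{\lb_u^*}$. This contradicts $\lb_u^*\notin\mU$. So
$\lb_u^*=-\infty$ and, symmetrically, $\lb_l^*=\infty$.
\end{proof}

\begin{defi}\label{def:S}
The bifurcation diagram is {\em S-shaped\/} if there are three disjoint
hyperbolic $\tau_\lb$-copies of $\W$ for some $\lb$.
\end{defi}
This agrees with \cite[Definition 3.6]{dno}, which gives the name to the diagram
that \cite[Theorem 4.4]{dno5} derives from exactly this assumption. There, the
interval of parameters with three such copies is called $(\lb_-,\lb^+)$. We
neither use nor reprove the further information in that earlier theorem.

\begin{teor}\label{th:S}
The following assertions are equivalent:
\begin{itemize}[leftmargin=24pt]
\item[\rm(a)] The bifurcation diagram is S-shaped.
\item[\rm(b)] For some $\mu$, there is a hyperbolic $\tau_\mu$-copy $\{\mc\}$
with $\inf_\W(\mc-\ml_\mu)>0$ or $\inf_\W(\muk_\mu-\mc)>0$.
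\item[\rm(c)] $\mI$ is nonempty and $\mZ$ is empty.
\end{itemize}
If they hold, then $\mI$ is bounded, $\mB=[\lb_u^*,\lb_l^*]$, and three disjoint
hyperbolic $\tau_\lb$-copies exist if and only if $\lb\in\mI$; that is,
$\lb_-=\lb_u^*$ and $\lb^+=\lb_l^*$. If they do not hold, then
$\mB\cap(\mU\cup\mL)$ is empty.
\end{teor}
\begin{proof}
Clearly (a) implies (b). Assume (b), say with $\inf_\W(\mc-\ml_\mu)>0$, and
continue $\mc$ by Lemma \ref{lem:pers}. For $\lb\le\mu$ close to $\mu$ we have
$\md_\lb\ge\mc_\lb-\ml_\mu$, so $\mB$ contains an open interval. By Theorem
\ref{th:key}(i) this interval lies in $\mI$, which proves (c). If (c) holds, then
$\md_\lb$ is continuous and positive for $\lb\in\mI$. So $\mI\subseteq\mB$, and
Theorem \ref{th:key}(ii) gives three copies for each $\lb\in\mI$. This proves the
equivalence. A point of $\mB\cap(\mU\cup\mL)$ satisfies (b), which proves the
last assertion.

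Assume (a)--(c). Proposition \ref{prop:Z} shows that $\mI$ is bounded. If there
are three disjoint hyperbolic $\tau_\lb$-copies, then their persistence puts a
neighborhood of $\lb$ in $\mB$, and so $\lb\in\mI$. It remains to check that the
endpoints of $\mI$ belong to $\mB$. Since $\lb_l^*\in\mU$, the copies
$\{\muk_\lb\}$ have a common radius of stability $\rho$ for $\lb$ near $\lb_l^*$.
If such a $\lb$ is in $\mI\subseteq\mB$, then Lemma \ref{lem:gap}(i) forces
$\md_\lb\ge\rho$ on $\W$. By upper semicontinuity, $\md_{\lb_l^*}\ge\rho$. The
case of $\lb_u^*$ is symmetric.
\end{proof}

\section{The classification and the jump bifurcation points}\label{sec:4}
In this section the base flow is transitive; that is, the invariant set $\W_*$ of
the points with dense orbit is nonempty. Then $\W_*$ is residual, since it is the
intersection of the dense open sets $\bigcup_{t\in\R}V{\cdot}t$, where $V$ runs
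over a countable base of nonempty open sets. As in \cite{dno}, we distinguish
three cases:
\begin{enumerate}[leftmargin=30pt,label=\textbf{p\arabic*}]
\item\label{p1} $\lb_u^*<\lb_l^*$\,,
\item\label{p2} $\lb_u^*=\lb_l^*$\,,
\item\label{p3} $\lb_u^*>\lb_l^*$\,.
\end{enumerate}
Let $\mG:=(\mU\cup\mL)\setminus\mB$. In case \ref{p1} we have $\mU\cup\mL=\R$,
and in the other two cases the diagram is not S-shaped. So, Theorem \ref{th:S}
gives
\begin{equation}\label{eq:G}
 \mG=\begin{cases}
 \R\setminus[\lb_u^*,\lb_l^*]&\text{if the diagram is S-shaped},\\
 \R&\text{if \ref{p1} holds and the diagram is not S-shaped},\\
 \mU\cup\mL&\text{if \ref{p2} or \ref{p3} holds}.
 \end{cases}
\end{equation}
In all cases, $\mG$ is open and contains every $\lb>\max\{\lb_u^*,\lb_l^*\}$ and
every $\lb<\min\{\lb_u^*,\lb_l^*\}$. Hence the next result contains
\cite[Theorem 4.7]{dno}. It also covers the parameters of case \ref{p3} for which
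one of the bounds is hyperbolic: see Remark \ref{rm:end}.

\begin{teor}\label{th:all}
Let $\lb\in\mG$ and $\bar\w\in\W_*$. Then
$\lim_{t\to\infty}\big(\muk_\lb(\bwt)-\ml_\lb(\bwt)\big)=0$, and exactly one of
the following situations occurs:
\begin{itemize}[leftmargin=24pt]
\item[\rm(a)] $\muk_\lb(\bwt)=\ml_\lb(\bwt)$ for all $t\in\R$.
\item[\rm(b)] $\inf_{t\le0}\big(\muk_\lb(\bwt)-\ml_\lb(\bwt)\big)>0$, and the
diagram over $\Wa_{\bar\w}$ is S-shaped. For each $\w_0\in\Wa_{\bar\w}$, the
diagram over $\W_{\w_0}$ is also S-shaped, with $\lb_-=\lb_u(\w_0)$ and
$\lb^+=\lb_l(\w_0)$, and
\begin{equation}\label{eq:ineq}
 \lb_u(\w_0)\le\lb\le\lb_l(\w_0)\,.
\end{equation}
The first inequality is strict if $\lb\in\mU$, and the second one if
$\lb\in\mL$. In particular,
\[
\begin{split}
 \lb_u(\w_0)\le\lb_u^*<\lb\le\lb_l(\w_0)&\quad\text{if }
 \lb>\max\{\lb_u^*,\lb_l^*\}\,,\\
 \lb_u(\w_0)\le\lb<\lb_l^*\le\lb_l(\w_0)&\quad\text{if }
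 \lb<\min\{\lb_u^*,\lb_l^*\}\,.
\end{split}
\]
\end{itemize}
If $\W=\Wa_{\bar\w}$, then {\rm(a)} occurs.
\end{teor}
\begin{proof}
Since $\W_{\bar\w}=\W$ and $\lb\notin\mB$, the limit follows from Lemma
\ref{lem:gap}(i). Assume that (a) fails. Lemma \ref{lem:gap}(ii) gives the first
assertion in (b), as well as $\md_\lb\ge\rho$ on $\Wa_{\bar\w}$. Hence
$\Wa_{\bar\w}\ne\W$. Moreover, $\lb$ belongs to the set $\mB\cap(\mU\cup\mL)$ of
the restriction to $\Wa_{\bar\w}$ or to $\W_{\w_0}$. Theorem \ref{th:S} shows
that these diagrams are S-shaped, identifies $\lb_-$ and $\lb^+$, and gives
\eqref{eq:ineq}. If $\lb\in\mU$, then $\muk_\lb$ is hyperbolic over $\W_{\w_0}$,
and so $\lb\neq\lb_u(\w_0)$. The case $\lb\in\mL$ is symmetric. The remaining
inequalities are \eqref{eq:restr}.
\end{proof}

The following trichotomy is \cite[Theorem 4.8]{dno}.

\begin{teor}\label{th:p1}
In case \ref{p1}, exactly one of the following situations occurs:
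\begin{itemize}[leftmargin=24pt]
\item[\rm(a)] $\mI=\R$. Then $\mA_\lb$ is an attractive hyperbolic copy of $\W$
for all $\lb$, and no loss-of-hyperbolicity bifurcation point exists.
\item[\rm(b)] $\mI$ is bounded, and there are three disjoint $\tau_\lb$-copies of
$\W$ for every $\lb\in\mI$. Then the diagram is S-shaped, with $\lb_-=\lb_u^*$
and $\lb^+=\lb_l^*$.
\item[\rm(c)] $\mI$ is bounded, and for no $\lb\in\mI$ are there three disjoint
$\tau_\lb$-copies of $\W$. Then, for all $\bar\w\in\W_*$ and $\lb\in\mI$:
\begin{itemize}[leftmargin=14pt]
\item[-] there are three disjoint hyperbolic $\tau_\lb$-copies of
$\Wa_{\bar\w}$, so that the diagram over $\Wa_{\bar\w}$ is S-shaped;
\item[-] for each $\w_0\in\Wa_{\bar\w}$, the interval $(\lb_-,\lb^+)$ of the
diagram over $\W_{\w_0}$ contains $\mI$;
\item[-] $\lim_{t\to\infty}\big(\muk_\lb(\bwt)-\ml_\lb(\bwt)\big)=0$, and
$\muk_\lb=\ml_\lb$ on $\Wo_{\bar\w}$.
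\end{itemize}
\end{itemize}
If $\Wa_{\w_1}$ intersects $\Wo_{\w_2}$ for some $\w_1,\w_2\in\W_*$, then
{\rm(c)} does not occur.
\end{teor}
\begin{proof}
The three situations correspond to $\mZ=\W$, $\mZ=\emptyset$ and
$\emptyset\ne\mZ\ne\W$. In the first one, $\mI=\R$ by Proposition \ref{prop:Z}.
So every copy of $\W$ belongs to the branch $\lb\mapsto\muk_\lb=\ml_\lb$, which
is defined on $\R$, and (a) holds. In the second one, Theorem \ref{th:S} gives
(b).

Assume that $\emptyset\ne\mZ\ne\W$. Then $\mI$ is bounded. For $\lb\in\mI$, any
two $\tau_\lb$-copies coincide on $\mZ$, and $\lb\in\mG$. A point $\bar\w\in\W_*$
is not in the closed invariant set $\mZ$, so situation (b) of Theorem
\ref{th:all} occurs. Since restricting the base can only enlarge $\mI$, Theorem
\ref{th:S} gives the first two items of (c). The third one follows from Theorem
\ref{th:all} and the continuity of $\md_\lb$. Finally, $\md_\lb$ is positive on
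$\Wa_{\w_1}$ and vanishes on $\Wo_{\w_2}$ for all $\w_1,\w_2\in\W_*$, so these
sets are disjoint.
\end{proof}

\begin{nota}\label{rm:end}
For $\lb\in(\lb_l^*,\lb_u^*)\cap(\mU\cup\mL)$ in case \ref{p3}, Theorem
\ref{th:all} is \cite[Proposition 4.10]{dno}, except that both inequalities in
\eqref{eq:ineq} are stated there as strict. The following example, which is not
used in any proof, shows that one of them can be an equality.

Consider $x'=-x^3+3f(t)\,x+g(t)+\lb$. Here $f=1$ and $g=0$ on $(-\infty,0]$,
$f=0$ on $[1,\infty)$, $g=(-1)^n-2$ on $[n^2,(n+1)^2-1]$ for $n\ge1$, and both
maps are interpolated linearly. Let $\W$ be the hull of $\bar\w=(f,g)$. Its
ergodic measures are concentrated on the three fixed points $\w_0=(1,0)$,
$(0,-1)$ and $(0,-3)$. The last two give $\lb_l^*\le1$ and $\lb_u^*\ge3$ by
\eqref{eq:restr}.

Take $\lb=2$. Over $\Wo_{\bar\w}$, the gap is bounded and satisfies
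$\md_2'\le-\md_2^3/4$ along orbits, so it vanishes. Hence $\muk_2$ is continuous
at these points, by the semicontinuity of the bounds. At $\w_0$ and on the
negative semiorbit of $\bar\w$ we have $\ml_2=-1$ and $\muk_2=2$. It follows that
$\muk_2$ is continuous on $\W$. The values of $\mh_x(\w,\muk_2(\w))$ at the fixed
points are $-9$, $-3$ and $-3$, so $2\in\mU$ by Lemmas \ref{lem:avg} and
\ref{lem:copy}. Thus (b) of Theorem \ref{th:all} occurs, with
$\lb=2=\lb_l(\w_0)$.
\end{nota}

\subsection{Jump bifurcation points}
We recall \cite[Definition 4.11]{dno}.

\begin{defi}\label{def:jump}
We say that {\em $\muk$ jumps at $\lb_0\in\R$\/} if there are $\rho>0$ and an
invariant residual set $\W_r\subseteq\W$ such that
\begin{equation}\label{eq:jump}
 \liminf_{t\to\infty}\big(\muk_{\lb_0+\ep}(\wt)-\muk_{\lb_0-\ep}(\wt)\big)
 \ge\rho\quad\text{for all $\w\in\W_r$ and $\ep>0$}\,,
\end{equation}
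and similarly for $\ml$. A {\em jump bifurcation point as $t\to\infty$\/} is a
loss-of-hyperbolicity bifurcation point at which $\muk$ or $\ml$ jumps.
\end{defi}
The sufficient condition for a jump will be the existence of $\rho>0$ and an
invariant residual set $\W_r$ with
\begin{equation}\label{eq:suff}
 \liminf_{t\to\infty}\big(\muk_{\lb_0}(\wt)-\ml_{\lb_0}(\wt)\big)\ge\rho
 \quad\text{for all $\w\in\W_r$}\,.
\end{equation}

\begin{lema}\label{lem:jump}
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] $\muk$ does not jump at any point of $\mU\cup\mG$, and $\ml$ does
not jump at any point of $\mL\cup\mG$.
\item[\rm(ii)] Let $\lb_0\in\R$ satisfy \eqref{eq:suff}. If
$\lb_0=\min\{\lb_u^*,\lb_l^*\}$, then $\muk$ jumps at $\lb_0$. If
$\lb_0=\max\{\lb_u^*,\lb_l^*\}$, then $\ml$ jumps at $\lb_0$.
\end{itemize}
\end{lema}
\begin{proof}
(i) By Lemma \ref{lem:open}, $\muk$ does not jump on $\mU$ and $\ml$ does not
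jump on $\mL$. Let $\lb_0\in\mG\subseteq\mU\cup\mL$. For small $\ep$ we have
$\lb_0\pm\ep\in\mG$. So, by Theorem \ref{th:all}, the lower limit in
\eqref{eq:jump} is the same for $\muk$ and for $\ml$ if $\w\in\W_*$. For one of
the two bounds it tends to $0$ with $\ep$. Since $\W_*$ meets every residual set,
neither of them jumps.

(ii) In the first case, $\lb_0-\ep\in\mG$ for all $\ep>0$. The monotonicity of
the bounds gives
\[
 \muk_{\lb_0+\ep}-\muk_{\lb_0-\ep}\ge\md_{\lb_0}-\md_{\lb_0-\ep}\,,
\]
so Theorem \ref{th:all} yields \eqref{eq:jump} on $\W_r\cap\W_*$. The second case
is symmetric.
\end{proof}

The last two results are \cite[Theorems 4.13 and 4.14]{dno}.

\begin{teor}\label{th:jump1}
In case \ref{p1}, jump bifurcation points as $t\to\infty$ exist if and only if
the diagram is S-shaped. If so, they are exactly $\lb_u^*$ and $\lb_l^*$. More
precisely, $\muk$ jumps at $\lb_u^*$ and nowhere else, and $\ml$ jumps at
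$\lb_l^*$ and nowhere else.
\end{teor}
\begin{proof}
If the diagram is not S-shaped, then $\mG=\R$ by \eqref{eq:G}, and Lemma
\ref{lem:jump}(i) excludes jumps. If it is S-shaped, then $\mU\cup\mG$ contains
every $\lb\ne\lb_u^*$ and $\mL\cup\mG$ contains every $\lb\ne\lb_l^*$. The points
$\lb_u^*$ and $\lb_l^*$ are finite, so they are loss-of-hyperbolicity bifurcation
points. They belong to $\mB$ by Theorem \ref{th:S}, so they satisfy
\eqref{eq:suff}. Lemma \ref{lem:jump} completes the proof.
\end{proof}

\begin{teor}\label{th:jump23}
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] In cases \ref{p2} and \ref{p3}, all the jump bifurcation points as
$t\to\infty$ lie in $[\lb_l^*,\lb_u^*]$. Each endpoint of this interval which
satisfies \eqref{eq:suff} is a jump bifurcation point.
\item[\rm(ii)] In case \ref{p3}, if $\{\ml_\lb\}$ or $\{\muk_\lb\}$ is a
hyperbolic copy of $\W$ for each $\lb\in(\lb_l^*,\lb_u^*)$, then $\lb_l^*$ and
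$\lb_u^*$ are the only possible jump bifurcation points.
\end{itemize}
\end{teor}
\begin{proof}
By \eqref{eq:G} and Lemma \ref{lem:jump}(i), there are no jumps on $\mU\cup\mL$.
This set contains $\R\setminus[\lb_l^*,\lb_u^*]$, and in (ii) it also contains
$(\lb_l^*,\lb_u^*)$. Since $-\infty<\lb_l^*\le\lb_u^*<\infty$, both endpoints are
loss-of-hyperbolicity bifurcation points, and Lemma \ref{lem:jump}(ii) proves the
remaining assertion.
\end{proof}

\end{document}
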